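\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\rt}{\mathcal I}
\newcommand{\der}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\DeclareMathOperator{\sgn}{sgn}

\title[A contour integral for X-ray tomography]{A contour integral for attenuated X-ray tomography on spherically symmetric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of de Hoop and Ilmavirta that the attenuated X-ray transform is injective on spherically symmetric manifolds satisfying the Herglotz condition.
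One contour integral in the angular momentum inverts all the Abel transforms that arise, and no regularity of their kernels is used.
The proof applies to piecewise~$C^1$ wave speeds, bounded radial attenuations, and integrable functions.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the recovery of a function from its attenuated integrals over geodesics in a radially layered medium.
The medium is the annulus $M=\{x\in\R^n;\ R<\abs{x}\leq1\}$, where $n\geq2$ and $0\leq R<1$, and its metric is $g=c(\abs{x})^{-2}\abs{\der x}^2$.
The wave speed~$c$ may jump.

De Hoop and Ilmavirta \cite[Theorem~29]{dHI} proved that the attenuated X-ray transform is injective on~$L^2(M)$ if~$c$ is piecewise~$C^{1,1}$ and satisfies the Herglotz condition, and the attenuation is radial and Lipschitz.
We prove this theorem by a shorter argument, which also needs less regularity.

\subsection{The Herglotz condition}

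Throughout the paper $\rho(r)=r/c(r)$.

\begin{definition}
\label{def:herglotz}
A function $c\colon(R,1]\to(0,\infty)$ is a \emph{piecewise~$C^1$ wave speed satisfying the Herglotz condition} if $(R,1]$ splits into finitely many intervals~$(a,b]$, called \emph{layers}, such that
\begin{itemize}
\item on each layer~$c$ is~$C^1$ and $\rho'>0$, and
\item $\limsup_{r\to a+}c(r)\leq c(a)$ at each interface $a>R$.
\end{itemize}
\end{definition}

This is \cite[Definition~1]{dHI} with~$C^1$ in place of~$C^{1,1}$.
It makes~$\rho$ strictly increasing on all of~$(R,1]$.
In particular, $c$ and~$1/c$ are bounded on~$[r_1,1]$ for every $r_1>R$.

We write $f\in L^1_\loc(M)$ if~$f$ is integrable over $\{r_1\leq\abs{x}\leq1\}$ for every $r_1>R$, and we understand local boundedness in the same way.
Thus $L^2(M)\subset L^1_\loc(M)$, with either the Euclidean or the Riemannian volume.

\subsection{Overview of results and methods}

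We prove the following.

\begin{itemize}
\item
For a wave speed as in definition~\ref{def:herglotz} and a locally bounded radial attenuation, the attenuated X-ray transform is injective on~$L^1_\loc(M)$ (theorem~\ref{thm:xrt}).
\item
The Abel transform acting on each angular Fourier coefficient has an explicit inverse (theorem~\ref{thm:abel}).
\end{itemize}

As in~\cite{dHI}, we restrict to planes, take Fourier coefficients in the angle, and treat one layer at a time.
These steps are routine, and the difficulty is to invert the resulting Abel transforms.
In~\cite{dHI} this is done by perturbation.
The kernel is shown to be Lipschitz, the transform is composed with a classical Abel transform, the composition is inverted on a short interval by a Neumann series, and the argument is iterated.

We replace that whole chain with one identity, lemma~\ref{lma:identity}.
The kernel is built from integrals of $(s^2-p^2)^{-1/2}$ over depths that a ray of angular momentum~$p$ reaches.
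We pair it with the same expression taken over depths that the ray does not reach.
The product of the two is the jump of a holomorphic function of~$p$ across the real axis, so its integral is a residue at infinity.
Besides Cauchy's theorem, we need only basic integration theory and the fact that an integrable function on the circle is determined by its Fourier coefficients.

\subsection{Related results}

Reduction to Abel transforms by angular Fourier series goes back to Cormack~\cite{Cormack} for straight lines and to Romanov~\cite{Romanov} for rotation invariant families of curves.
The textbook proof for smooth radial speeds \cite[Section~2.4]{PSU} and the Finsler version~\cite{IM} follow this route too, and rely on regularity of the Abel kernel.
For smooth metrics there are also the results of Sharafutdinov~\cite{Sharafutdinov} on tensor fields and of Uhlmann and Vasy~\cite{UV} on convex foliations in dimensions $n\geq3$.
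For nonsmooth simple manifolds without symmetry, see~\cite{KMS}.

Two ideas in our proof are borrowed.
The first is Cormack's: he inverted his transforms by integrating against a Chebyshev polynomial evaluated outside~$[-1,1]$, and lemma~\ref{lma:identity} generalizes an identity of this kind.
The second is to complexify the direction of the ray and compute a jump, as in Novikov's inversion of the Euclidean attenuated transform~\cite{Novikov}.

The closest formulas we know of are the Cormack-type inversions of Puro and Garin~\cite{PG}, for straight lines with radial attenuation, and of Puro~\cite{Puro}, for a radial refractive index with only one ray through any two points.
We have not compared our formula with the full texts of these two papers, and we claim no priority for the cases they cover.
No result from the literature cited here is used in our proofs.

\subsection{The structure of the paper}

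Section~\ref{sec:abel} inverts the Abel transforms and involves no geometry.
Section~\ref{sec:geod} shows how they arise from geodesics, and section~\ref{sec:xrt} proves the injectivity theorem.

\section{Abel transforms}
\label{sec:abel}

\subsection{Definitions}

Fix $0<x_0<x_1$ and two bounded measurable functions $\alpha,\beta\colon[x_0,x_1]\to\C$.
For real $x,p,y$ with $x_0\leq x<\abs{p}<y\leq x_1$, set
\[
A(p,y)=\int_{\abs{p}}^y\frac{\alpha(s)+p\beta(s)}{\sqrt{s^2-p^2}}\,\der s,
\qquad
B(x,p)=\int_x^{\abs{p}}\frac{\alpha(s)+p\beta(s)}{\sqrt{p^2-s^2}}\,\der s.
\]
Since $\abs{s^2-p^2}\geq x_0\bigl\lvert s-\abs{p}\bigr\rvert$ for $s\geq x_0$, we have
\begin{equation}
\label{eq:bound}
\sup_{p\in\R}\int_{x_0}^{x_1}\abs{s^2-p^2}^{-1/2}\der s<\infty.
\end{equation}
Hence~$A$ and~$B$ are bounded.
The Abel transform of $h\in L^1(x_0,x_1)$ is
\begin{equation}
\label{eq:abel}
\A h(p)=\int_{\abs{p}}^{x_1}\frac{\cosh A(p,y)}{\sqrt{y^2-p^2}}\,h(y)\,\der y,
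\qquad x_0<\abs{p}<x_1.
\end{equation}
By Tonelli's theorem the integral converges absolutely for almost every~$p$.
Note that~$p$ takes both signs.

\subsection{An integral identity}

\begin{lemma}
\label{lma:identity}
For $x_0\leq x<y\leq x_1$ we have
\begin{equation}
\label{eq:identity}
\int_{x<\abs{p}<y}
\frac{\abs{p}\cos B(x,p)\cosh A(p,y)}{\sqrt{p^2-x^2}\sqrt{y^2-p^2}}\,\der p
=
\pi\cos\left(\int_x^y\beta(s)\,\der s\right).
\end{equation}
\end{lemma}

\begin{proof}
For $s>0$ let $q_s(z)=z\sqrt{1-s^2/z^2}$, with the principal square root.
This branch of $\sqrt{z^2-s^2}$ is holomorphic in $\C\setminus[-s,s]$.
For real~$p$ and $\eps>0$ it satisfies $\abs{q_s(p\pm i\eps)}^2\geq\abs{p^2-s^2}$, and its boundary values are
\[
q_s(p\pm i0)=
\begin{cases}
\sgn(p)\sqrt{p^2-s^2}, & \abs{p}>s,\\
\pm i\sqrt{s^2-p^2}, & \abs{p}<s.
\end{cases}
\]
The functions
\[
\Phi(z)=\int_x^y\frac{\alpha(s)+z\beta(s)}{q_s(z)}\,\der s,
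\qquad
F(z)=\frac{z\cos\Phi(z)}{q_x(z)q_y(z)}
\]
are holomorphic in $\C\setminus[-y,y]$, and $zF(z)\to\cos(\int_x^y\beta)$ as $z\to\infty$.
So the counterclockwise integral of~$F$ over the rectangle with corners $\pm2y\pm i\eps$ equals $2\pi i\cos(\int_x^y\beta)$.

Let $\eps\to0$.
The vertical sides contribute~$O(\eps)$.
On the horizontal sides~$\Phi$ is uniformly bounded by~\eqref{eq:bound}, so $\abs{F(p\pm i\eps)}$ is at most a constant times the integrable function $\abs{p^2-x^2}^{-1/2}\abs{p^2-y^2}^{-1/2}$.
Dominated convergence, first in~$s$ and then in~$p$, gives
\begin{equation}
\label{eq:jump}
2\pi i\cos\left(\int_x^y\beta\right)
=
\int_{-2y}^{2y}\bigl[F(p-i0)-F(p+i0)\bigr]\,\der p.
\end{equation}

The integrand vanishes for $\abs{p}>y$.
It also vanishes for $\abs{p}<x$: there every~$q_s$ with $x\leq s\leq y$ changes sign across the axis, which changes neither~$\cos\Phi$ nor~$q_xq_y$.
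For $x<\abs{p}<y$, split the integral defining~$\Phi$ at $s=\abs{p}$.
With $\sigma=\sgn(p)$, $A=A(p,y)$ and $B=B(x,p)$, this gives $\Phi(p\pm i0)=\sigma B\mp iA$.
Therefore
\[
F(p-i0)-F(p+i0)
=
i\abs{p}\,\frac{\cos(\sigma B+iA)+\cos(\sigma B-iA)}{\sqrt{p^2-x^2}\sqrt{y^2-p^2}}.
\]
The numerator is $2\cos B\cosh A$, so~\eqref{eq:jump} is the claim.
\end{proof}

\subsection{Injectivity}

\begin{theorem}
\label{thm:abel}
Let $h\in L^1(x_0,x_1)$, and for $x_0\leq x\leq x_1$ put
\begin{equation}
\label{eq:u}
u(x)=\frac1\pi\int_{x<\abs{p}<x_1}\frac{\abs{p}\cos B(x,p)}{\sqrt{p^2-x^2}}\,\A h(p)\,\der p.
\end{equation}
Then~$u$ is absolutely continuous and, for almost every~$x$,
\begin{equation}
\label{eq:inversion}
h(x)=-u'(x)+\beta(x)\int_x^{x_1}\beta(y)u(y)\,\der y.
\end{equation}
In particular, if $\A h=0$ almost everywhere, then $h=0$ almost everywhere.
\end{theorem}

\begin{proof}
Insert~\eqref{eq:abel} into~\eqref{eq:u}.
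The double integral converges absolutely, because~$A$ and~$B$ are bounded and the left-hand side of~\eqref{eq:identity} equals~$\pi$ when $\alpha=\beta=0$.
Fubini's theorem and lemma~\ref{lma:identity} give
\begin{equation}
\label{eq:u-h}
u(x)=\int_x^{x_1}h(y)\cos\bigl(G(y)-G(x)\bigr)\,\der y,
\qquad
G(x)=\int_{x_0}^x\beta(s)\,\der s.
\end{equation}
Let~$v(x)$ be the same integral with sine in place of cosine.
The addition formulas show that~$u$ and~$v$ are absolutely continuous, with
\[
u'=-h+\beta v,
\qquad
v'=-\beta u
\]
almost everywhere.
As $v(x_1)=0$, we have $v(x)=\int_x^{x_1}\beta u$, and~\eqref{eq:inversion} follows.
\end{proof}

\section{Geodesics in spherical symmetry}
\label{sec:geod}

From now on~$c$ is as in definition~\ref{def:herglotz}, the attenuation $\lambda=\lambda(\abs{x})$ is a locally bounded complex Borel function, and $f\in L^1_\loc(M)$.
We fix a Borel representative of~$f$.

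\subsection{Parametrization of geodesics}

First let $n=2$ and use polar coordinates.
Along a unit speed geodesic the angular momentum $p=\rho(r)^2\dot\theta$ is constant.
This remains true across interfaces, where it is Snell's law.
Thus
\begin{equation}
\label{eq:geod}
\dot\theta=\frac{p}{\rho(r)^2},
\qquad
\der t=\frac{\rho(r)\,\abs{\der r}}{c(r)\sqrt{\rho(r)^2-p^2}}.
\end{equation}

Let~$P$ be the set of numbers $p=\pm\rho(r_0)$ with~$r_0$ in the interior of a layer.
For such~$p$, let~$\gamma_{p,\theta}$ be the geodesic of angular momentum~$p$ that is tangent to the circle $r=r_0$ at the point~$(r_0,\theta)$ at time zero.
The geodesic equation gives $\ddot r(0)=c^2\rho'/\rho>0$, so it moves outwards in both time directions.
Since~$\rho$ is strictly increasing and $\rho'(r_0)>0$, equation~\eqref{eq:geod} shows that it crosses all outer interfaces transversally and reaches $r=1$ at finite times $\pm T$, where $T=T(p)$.
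We have
\[
\gamma_{p,\theta}(t)=(r(t),\theta+\omega(t)),
\qquad
\omega(t)=\int_0^t\frac{p\,\der\tau}{\rho(r(\tau))^2},
\]
where~$r(t)$ is even and does not depend on~$\theta$.
The two signs of~$p$ correspond to the two orientations.

For general~$n$, identify~$\R^2$ with the first coordinate plane.
It is totally geodesic, so the curves~$Q\gamma_{p,0}$ with $p\in P$ and $Q\in SO(n)$ are geodesics of~$M$.
We use only these, and none of them is reflected or tangent to an interface.
``Almost every geodesic'' refers to the measure $\der p\,\der Q$, where~$\der Q$ is the normalized Haar measure.

\subsection{Attenuated integrals}

The attenuated X-ray transform of~$f$ at a geodesic $\gamma\colon[-T,T]\to M$ is
\[
\rt^\lambda f(\gamma)=\int_{-T}^T\exp\left(\int_{-T}^t\lambda(\abs{\gamma(\tau)})\,\der\tau\right)f(\gamma(t))\,\der t.
\]
Let~$m(r)$ be the mean of~$\abs{f}$ over the sphere of radius~$r$, so that
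\begin{equation}
\label{eq:haar}
\int_{SO(n)}\abs{f(Qx)}\,\der Q=m(\abs{x}).
\end{equation}
By~\eqref{eq:geod}, Tonelli's theorem, and $\int_{-\rho}^{\rho}(\rho^2-p^2)^{-1/2}\der p=\pi$, we have
\begin{equation}
\label{eq:finite}
\int_{\substack{p\in P\\ \abs{p}>\rho(r_1)}}\int_{SO(n)}\int_{Q\gamma_{p,0}}\abs{f}\,\der t\,\der Q\,\der p
\leq
2\pi\int_{r_1}^1\frac{m(r)\rho(r)}{c(r)}\,\der r<\infty
\end{equation}
for every $r_1>R$.
Hence~$\rt^\lambda f$ is defined on almost every geodesic, and up to a null set it does not depend on the representative of~$f$.

\subsection{Angular Fourier coefficients}

Let $n=2$ and $k\in\Z$, and write
\[
f_k(r)=\frac1{2\pi}\int_0^{2\pi}f(r,\theta)e^{-ik\theta}\,\der\theta.
\]
Take a layer~$(a,b]$ and a radius $r_1\in(a,b)$.
The map $s=\rho(r)$ is a~$C^1$ diffeomorphism from~$[r_1,b]$ onto an interval~$[x_0,x_1]$ with $x_0>0$.
On that interval define
\begin{equation}
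\label{eq:dictionary}
\begin{aligned}
w(s)&=\frac{\rho(r)}{c(r)\rho'(r)},
&\qquad h(s)&=f_k(r)w(s),\\
\alpha(s)&=\lambda(r)w(s),
&\beta(s)&=ik\,w(s)/s^2.
\end{aligned}
\end{equation}
The function~$w$ is continuous and positive, so~$\alpha$ and~$\beta$ are bounded and~$h$ is integrable.

\begin{lemma}
\label{lma:modes}
Suppose $f_k=0$ almost everywhere on~$(b,1]$.
Then for almost every~$p$ with $x_0<\abs{p}<x_1$ we have
\[
\frac1{2\pi}\int_0^{2\pi}\rt^\lambda f(\gamma_{p,\theta})e^{-ik\theta}\,\der\theta
=
2E(p)\,\A h(p),
\]
where $E(p)=\exp\bigl(\int_{-T}^0\lambda(r(t))\,\der t\bigr)\neq0$.
\end{lemma}

\begin{proof}
The function
\[
\varphi(t)=\int_0^t\lambda(r(\tau))\,\der\tau+ik\omega(t)
=\int_0^t\left(\lambda(r(\tau))+\frac{ikp}{\rho(r(\tau))^2}\right)\der\tau
\]
is odd.
By~\eqref{eq:finite}, for almost every~$p$ we may integrate in~$\theta$ first.
The left-hand side of the claim then becomes
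\[
E(p)\int_{-T}^Tf_k(r(t))e^{\varphi(t)}\,\der t
=
2E(p)\int_0^Tf_k(r(t))\cosh\varphi(t)\,\der t.
\]
Times with $r(t)>b$ contribute nothing.
For the remaining times substitute $y=\rho(r(t))$, which runs from~$\abs{p}$ to~$x_1$.
By~\eqref{eq:geod} we have $\der t=w(y)(y^2-p^2)^{-1/2}\der y$, and hence also $\varphi(t)=A(p,y)$.
The last integral is therefore~$\A h(p)$.
\end{proof}

\section{The X-ray transform}
\label{sec:xrt}

\begin{theorem}
\label{thm:xrt}
Let $n\geq2$ and $0\leq R<1$.
Equip $M=\{x\in\R^n;\ R<\abs{x}\leq1\}$ with the metric $c(\abs{x})^{-2}\abs{\der x}^2$, where~$c$ is piecewise~$C^1$ and satisfies the Herglotz condition.
Let~$\lambda$ be a radial, locally bounded, complex Borel function on~$M$.
If $f\in L^1_\loc(M)$ and $\rt^\lambda f=0$ on almost every geodesic, then $f=0$ almost everywhere.

In particular, $\rt^\lambda$ is injective on~$L^2(M)$ when~$c$ is piecewise~$C^{1,1}$ and~$\lambda$ is Lipschitz.
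\end{theorem}

\begin{remark}
Increasing~$R$ gives the corresponding support theorem.
If~$\rt^\lambda f$ vanishes on the geodesics that avoid a ball centered at the origin, then~$f$ vanishes outside that ball.
\end{remark}

\begin{remark}
With the choices~\eqref{eq:dictionary} we have $\beta(s)\,\der s=ik\,\der r/r$.
Formula~\eqref{eq:u-h} then reads
\[
u(\rho(r))=\frac12\int_r^b\left[\left(\frac{\tilde r}{r}\right)^k+\left(\frac{r}{\tilde r}\right)^k\right]\frac{f_k(\tilde r)}{c(\tilde r)^2}\,\tilde r\,\der\tilde r,
\]
whatever the attenuation.
Equations~\eqref{eq:u} and~\eqref{eq:inversion} recover~$f_k$ explicitly for every~$k$; compare \cite[Remark~27]{dHI}, where a formula for general~$c$ is given only for $k=0$ and $\lambda=0$.
When $c\equiv1$ and $\lambda=0$, the factors $\cosh A$ and $\cos B$ are Cormack's Chebyshev polynomials $T_{\abs{k}}(\abs{p}/y)$ and $T_{\abs{k}}(\abs{p}/x)$.
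\end{remark}

\begin{proof}[Proof of theorem~\ref{thm:xrt}]
Suppose first that $n=2$, and fix $k\in\Z$.
Let~$(a,b]$ be a layer such that $f_k=0$ almost everywhere on~$(b,1]$; for the outermost layer this condition is empty.
Take any $r_1\in(a,b)$.
Lemma~\ref{lma:modes} gives $\A h=0$ almost everywhere, so $h=0$ by theorem~\ref{thm:abel}.
As $w>0$ and~$r_1$ was arbitrary, $f_k$ vanishes almost everywhere on~$(a,b]$.
Induction over the finitely many layers gives $f_k=0$ almost everywhere on~$(R,1]$.
Thus for almost every~$r$ all Fourier coefficients of the integrable function~$f(r,\cdot)$ vanish, and $f=0$.

Now let $n\geq3$.
For $Q\in SO(n)$ define $f^Q(x)=f(Qx)$ on the planar annulus $M\cap\R^2$.
By~\eqref{eq:haar},
\begin{equation}
\label{eq:planes}
\int_{SO(n)}\int_{r_1}^1\int_0^{2\pi}\abs{f^Q(r,\theta)}\,\der\theta\,\der r\,\der Q
=
2\pi\int_{r_1}^1m(r)\,\der r
\end{equation}
for every $r_1>R$.
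Letting~$r_1$ decrease to~$R$ along a sequence, we see that $f^Q\in L^1_\loc$ for almost every~$Q$.
If~$U_\theta\in SO(n)$ is the rotation of the first coordinate plane by the angle~$\theta$, then
\[
\rt^\lambda f^Q(\gamma_{p,\theta})=\rt^\lambda f(QU_\theta\gamma_{p,0}).
\]
By invariance of the Haar measure, the right-hand side vanishes for almost every $(Q,p,\theta)$.
The planar case now gives $f^Q=0$ for almost every~$Q$, and~\eqref{eq:planes} gives $f=0$.
\end{proof}

\end{document}
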